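\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Av}{\mathcal{P}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\angb}[2]{\left\langle #1, #2 \right\rangle}

\begin{document}

\title[A short proof of the Bump-Hoffstein conjecture]{A short proof of the generalized Bump-Hoffstein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
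\subjclass[2020]{Primary 11F70; Secondary 22E50}
\keywords{Covering groups, theta representations, Whittaker functions, Jacquet modules, Bump-Hoffstein conjecture}

\begin{abstract}
We prove Gao's generalization of the Bump-Hoffstein conjecture for every fundamental pair of coverings of general linear groups. The proof rests on one rank-one integral and one cancellation. It uses no explicit formula for Whittaker functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An unramified representation of a covering of $\GL_r$ usually has several independent spherical Whittaker functions, and their values are complicated. Bump and Hoffstein \cite{BH} predicted that the Rankin-Selberg integral of such a function against a suitable theta representation depends only on the Satake parameters and on the values at the identity. Gao \cite{Ga1} extended this prediction from the coverings of Kazhdan and Patterson \cite{KP} to those of Brylinski and Deligne \cite{BD}. In the notation of \S\ref{S:cov} and \S\ref{S:Wh}, it takes the following form.
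\begin{enumerate}
\item[$\bullet$] Let $(\wt{\GL}_r,\wt{\GL}_R)$ be a fundamental pair. Let $\W$ and $\W_\Theta$ be spherical Whittaker functions of a principal series $I(\mu)$ of $\wt{\GL}_r$ and of a theta representation $\Theta(\wt{\GL}_R,\chi)$. Their Rankin-Selberg integral equals
$$\W(1)\cdot\overline{\W_\Theta(1)}\cdot\prod_{i=1}^r\big(1-\mu_i\,\overline{\chi_R}\,q^{-Rs}\big)^{-1}.$$
\end{enumerate}

For Kazhdan-Patterson coverings, Suzuki \cite{Suz} treated the case where $\W$ also comes from a theta representation. Bump and Friedberg \cite{BF} reduced the general case to an identity for a generating function of the $L$-factor. Ginzburg \cite{Gi1} proved that identity by realizing the generating function in a model of the theta representation of the $n$-fold cover of $\GL_{nr}$, and then carrying out a sequence of root exchanges. For related integrals and theta-like representations, see \cite{Gi2}, \cite{Kap} and \cite{Cai}.

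For general fundamental pairs, the main results of \cite{Ga1} are the case of two theta representations \cite[Theorem 4.9]{Ga1} and the case $r=2$ \cite[Theorem 5.4]{Ga1}. Their proofs compute the terms of the integral from the metaplectic Casselman-Shalika formula, the local coefficient matrix \cite{Mc2}, and the description of the Whittaker functionals of theta representations in \cite{Ga2}. In the theta case, the terms are then summed by means of a lemma of Suzuki on permutations.

We prove the whole conjecture, and hence both theorems, without any of these tools. Apart from the structure of the covering groups, we quote only basic facts on principal series: the Bruhat filtration of the Jacquet module, and the standard intertwining operators with the Gindikin-Karpelevich formula. The idea is to multiply the integral by the inverse of the $L$-factor and to sum by parts.
\begin{enumerate}
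\item[$\bullet$] The Jacquet module extends the values of a spherical Whittaker function from the dominant cone to the whole cocharacter lattice. The inverse $L$-factor acts on the extension as a difference operator.
\item[$\bullet$] Near a wall, a reflection multiplies the extension by a Gauss sum which does not depend on the representation. This allows us to move the difference operator from $\W$ to $\W_\Theta$.
\item[$\bullet$] For $\W_\Theta$, the resulting terms cancel in pairs, except for the term at the identity.
\end{enumerate}

Several of the ingredients have known antecedents. The use of the Jacquet module follows Casselman \cite{Cas}. For theta representations, the periodicity and the Gauss sum relation go back to \cite{KP}. In general, that relation is the two-term case of the straightening rule for $q$-wedges in \cite{KMS} and \cite{LT}, whose connection with metaplectic Whittaker functions is developed in \cite{BBBG} and \cite{BP}. Our summation by parts is modelled on the adjointness of the operators which add and remove ribbon strips in \cite{LT}. We prove what we need directly. The contribution of this paper is the observation that the two-term relation already yields the conjecture.

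In \S\ref{S:cov}, we fix the notation for covering groups. In \S\ref{S:Wh}, we construct the extension of a Whittaker function, prove its properties, and recall the conjecture. In \S\ref{S:main}, we sum by parts and obtain the main result, Theorem \ref{T:main}. In \S\ref{S:rmk}, we comment on the hypotheses. In particular, a divisibility condition imposed in \cite{Ga1} turns out to be unnecessary.

\section{Covering groups and fundamental pairs} \label{S:cov}

Our standing assumptions are those of \cite{Ga1}. The field $F$ is a finite extension of $\Q_p$, with ring of integers $O$, maximal ideal $\fp=\varpi O$ and $q=|O/\fp|$. It contains the $2n$-th roots of unity, and $p\nmid 2n$. We view the Hilbert symbol $(-,-)_n$ as complex-valued through a fixed embedding of the $n$-th roots of unity in $\C^\times$. Since $-1$ is an $n$-th power, we have $(-1,\varpi)_n=(\varpi,\varpi)_n=1$. The character $u\mapsto(u,\varpi)_n$ of $O^\times$ has order $n$ and is trivial on $1+\fp$.

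\subsection{Topological covers}
In $\GL_k=\GL_k(F)$, let $B=TU$ be the upper triangular Borel subgroup, $\delta_k$ its modular character, and $K=\GL_k(O)$. The cocharacter lattice is $\Z^k$, with basis $e_1,\dots,e_k$, and we put $|y|=y_1+\dots+y_k$. The simple roots $\alpha_i$ have coroots $\alpha_i^\vee=e_i-e_{i+1}$. The Weyl group is $S_k$, with simple reflections $w_i=(i,i+1)$ and longest element $w_0$. We call $y$ dominant if $y_1\ge\dots\ge y_k$.

Fix integers $\p,\bq$. Let $D$ be the bilinear form for which $D(e_i,e_j)$ is $0$, $\p$ or $\bq$ according as $i<j$, $i=j$ or $i>j$. Put $Q(y)=D(y,y)$ and $B_Q(y,z)=D(y,z)+D(z,y)$. Every coroot satisfies $Q(\alpha^\vee)=2\p-\bq$, and we set
$$m=\frac{n}{\gcd(n,\,2\p-\bq)}.$$
This number is denoted by $n_\alpha$ in \cite{Ga1}. The $n$-fold Brylinski-Deligne cover $\wt{\GL}_k$ attached to $D$ has the following structure (see \cite{GG} and \cite[\S 2.1]{Ga2}).
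\begin{enumerate}
\item[$\bullet$] Unipotent subgroups lift canonically, compatibly with conjugation. We write $\wt{e}_\alpha(x)$ for the lifted root elements, and put
$$\wt{w}_\alpha(x)=\wt{e}_\alpha(x)\,\wt{e}_{-\alpha}(-x^{-1})\,\wt{e}_\alpha(x),\qquad \wt{h}_\alpha(x)=\wt{w}_\alpha(x)\,\wt{w}_\alpha(-1).$$
\item[$\bullet$] There is a section $\s:T\to\wt{T}$ with $\s(y(x))\,\s(z(x'))=(x,x')_n^{D(y,z)}\,\s(y(x)z(x'))$. Put $\s_y=\s(y(\varpi))$. For a simple root $\alpha$, we have $\wt{h}_\alpha(x)=\s(\alpha^\vee(x))$, and conjugation by $\wt{w}_\alpha(1)$ sends $\s_y$ to $\s_y\,\wt{h}_\alpha(\varpi^{-\angb{y}{\alpha}})$.
\item[$\bullet$] The cover splits over $K$. We fix a splitting and regard $K$ as a subgroup of $\wt{\GL}_k$.
\end{enumerate}
A pro-$p$ subgroup has at most one splitting, because $p\nmid n$. Hence $\wt{e}_\alpha(O)\subset K$, and inclusions between conjugates of pro-$p$ subgroups of $K$ may be checked in $\GL_k$.

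As $(\varpi,\varpi)_n=1$, the map $y\mapsto\s_y$ is a Weyl-equivariant homomorphism. We also need the Iwasawa decomposition in rank one. For $\alpha$ simple and $0\ne x\in O$, the definitions give $\wt{e}_{-\alpha}(-x^{-1})\in\wt{e}_\alpha(-x)\,\wt{h}_\alpha(x)K$. Thus
\begin{equation}\label{F:Iw}
\wt{e}_{-\alpha}(-\varpi^{-j}u^{-1})\in(u,\varpi)_n^{jQ(\alpha^\vee)}\cdot\wt{e}_\alpha(-\varpi^ju)\,\s_{j\alpha^\vee}K\qquad(j\ge0,\ u\in O^\times).
\end{equation}

\subsection{Fundamental pair}
Let $1\le r<R$. We identify $\wt{\GL}_r$ with the preimage in $\wt{\GL}_R$ of the upper left block $\GL_r$, compatibly with $\s$ and with the splitting over $K$. We denote this inclusion by $\phi$, and also write $\phi(y)=(y,0,\dots,0)$ for $y\in\Z^r$. Following \cite[Definition 2.4]{Ga1}, the pair $(\wt{\GL}_r,\wt{\GL}_R)$ is called \emph{fundamental} if
$$R=m\quad\text{and}\quad\{y\in\Z^R: B_Q(y,\Z^R)\subset n\Z\}=m\Z^R.$$
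We fix such a pair, and from now on $k$ is either $r$ or $R$. The second condition will be used only through its consequence that each $\s_{me_i}$ lies in the center $Z(\wt{T})$. It is convenient to put
$$\rho_k=(r-1,r-2,\dots,r-k)\in\Z^k,$$
so that $\rho_r=(r-1,\dots,0)$ and $\rho_R=(\rho_r,-1,\dots,r-R)$.

\subsection{Gauss sums}
Fix a character $\psi$ of $F$ which is trivial on $O$ but not on $\fp^{-1}$, and give $O$ additive measure one. Define
$$\g(d)=\int_{O^\times}(u,\varpi)_n^{dQ(\alpha^\vee)}\,\psi(-\varpi^{-1}u)\,du\qquad(0<d<m).$$
The multiplicative character in the integrand is nontrivial, so $|\g(d)|=q^{-1/2}$. Since $n$ divides $mQ(\alpha^\vee)$, the substitution $u\mapsto-u$ gives
\begin{equation}\label{F:g}
\overline{\g(d)}=\g(m-d).
\end{equation}

\section{Whittaker functions and the conjecture} \label{S:Wh}

\subsection{Principal series}
Let $\chi$ be a genuine character of $Z(\wt{T})\subset\wt{\GL}_k$ which is unramified, that is, trivial on $Z(\wt{T})\cap K$. Let $i(\chi)$ be the irreducible representation of $\wt{T}$ with central character $\chi$; it is finite-dimensional. Let $I(\chi)$ be the normalized principal series induced from $i(\chi)$, and $v_\chi$ the normalized vector spanning $I(\chi)^K$. Put
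$$\chi_i=\chi(\s_{me_i})\qquad(1\le i\le k).$$
Replacing $\chi$ by a Weyl conjugate ${}^w\chi$ permutes these numbers. We call $\chi$ \emph{regular} if they are pairwise distinct.

Write $x\mapsto[x]$ for the projection of $I(\chi)$ onto its Jacquet module $I(\chi)_U$. We let $t\in\wt{T}$ act there by $[x]\mapsto\delta_k^{-1/2}(t)[tx]$, and denote the action of $\s_y$ by $A_y$. Thus $A_{y+z}=A_yA_z$. We quote two standard facts.
\begin{enumerate}
\item[(\textsf{P1})] The module $I(\chi)_U$ has a filtration whose successive quotients are the $i({}^w\chi)$, one for each $w\in S_k$ (\cite[Theorem 5.2]{BZ}; see also \cite{Mc1}).
\item[(\textsf{P2})] For regular $\chi$, the standard intertwining operators $T_w:I(\chi)\to I({}^w\chi)$ are defined and nonzero, and
$$T_wv_\chi=\prod_{i<j,\ w(i)>w(j)}\frac{1-q^{-1}\chi_i/\chi_j}{1-\chi_i/\chi_j}\cdot v_{{}^w\chi}$$
(\cite[\S 7]{Mc1} and \cite[\S\S 4--5, Theorem 12.1]{Mc2}).
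\end{enumerate}
For regular $\chi$, the eigenvalues of the central elements $\s_{me_i}$ separate the quotients in (\textsf{P1}). In that case
\begin{equation}\label{F:split}
I(\chi)_U=\bigoplus_{w\in S_k}i({}^w\chi).
\end{equation}

Let $J\subset K$ be the pro-$p$ group of matrices which are upper unipotent modulo $\fp$, and let $J^-$ be its lower triangular subgroup. Put $\Av x=\int_{U\cap K}ux\,du$, with total mass one. Then $[\Av x]=[x]$. Since $J=(U\cap K)J^-$, the operator $\Av$ sends $J^-$-fixed vectors to $J$-fixed vectors. For dominant $y$, we have $\s_y^{-1}J^-\s_y\subset J^-$, so $\s_y$ preserves the space of $J^-$-fixed vectors.

The next lemma is the covering version of well-known facts (cf.\ \cite{Cas}).

\begin{lm}\label{L:Jac}
For every unramified $\chi$, the projection $I(\chi)^J\to I(\chi)_U$ is bijective. Moreover, for $X\in\C$,
\begin{equation}\label{F:center}
\prod_{i=1}^k(1-XA_{me_i})=\prod_{i=1}^k(1-X\chi_i)\quad\text{on }I(\chi)_U.
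\end{equation}
\end{lm}

\begin{proof}
The compact group $T\cap J$ lies in $Z(\wt{T})\cap K$, so it acts trivially on $I(\chi)_U$ by (\textsf{P1}). Hence some finite-dimensional space $E\subset I(\chi)^{T\cap J}$ projects onto $I(\chi)_U$. If all $y_i-y_{i+1}$ are large, then $J^-$ fixes $\s_yE$, and $\Av\s_yE\subset I(\chi)^J$ also projects onto $I(\chi)_U$. As $B\backslash\GL_k/J$ has $k!$ elements,
$$\dim I(\chi)^J\le k!\,\dim i(\chi)=\dim I(\chi)_U.$$
This proves the first assertion.

For regular $\chi$, the identity \eqref{F:center} is clear from \eqref{F:split}. In general, twist $i(\chi)$ by an unramified character $\xi$ of $T$; then $\chi\xi$ is regular for a dense set of $\xi$. Restriction of functions to $K$ identifies all the spaces $I(\chi\xi)^J\simeq I(\chi\xi)_U$ with one finite-dimensional space. For dominant $y$, the operator $A_y$ on this space is $\delta_k^{-1/2}(\s_y)\Av\s_y$, which depends continuously on $\xi$. Every cocharacter is a difference of dominant ones, so all $A_y$ are continuous in $\xi$. Now let $\xi$ tend to $1$.
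\end{proof}

\subsection{Extension of a Whittaker function}
Extend $\psi$ to $U$ by $\psi(u)=\psi(\sum_iu_{i,i+1})$. A Whittaker functional on a representation $V$ is a linear form $\ell$ with $\ell(ux)=\psi(u)\ell(x)$ for $u\in U$ and $x\in V$. A \emph{spherical Whittaker function} of $V$ is a function $\W(g)=\ell(gv)$ with $v\in V^K$. If $\angb{y}{\alpha}<0$ for a simple root $\alpha$, then $\wt{e}_\alpha(\fp^{-1})$ fixes $\s_yv$. Hence $\W(\s_y)=0$ unless $y$ is dominant.

\begin{prop}\label{P:ext}
Let $V\subset I(\chi)$ be a subrepresentation containing $v=v_\chi$. Let $\ell$ be a Whittaker functional on $V$, and $\W(g)=\ell(gv)$. There is a linear form $\lambda$ on $I(\chi)_U$ such that the function
$$f(a)=\lambda\big(A_{a-\rho_k}[v]\big),\qquad a\in\Z^k,$$
has the following properties.
\begin{enumerate}
\item[(\textsf{W1})] If $y$ is dominant, then $f(y+\rho_k)=\delta_k^{-1/2}(\s_y)\,\W(\s_y)$.
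\item[(\textsf{W2})] For all $a\in\Z^k$ and $X\in\C$,
$$\prod_{i=1}^k(1-X\chi_i)\cdot f(a)=\sum_{\epsilon\in\{0,1\}^k}(-X)^{|\epsilon|}f(a+m\epsilon).$$
\item[(\textsf{W3})] Let $d=a_i-a_{i+1}$. If $d=0$, then $f(a)=0$. If $0<d<m$, then $f(w_ia)=\g(d)f(a)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{L:Jac}, we can choose $\lambda$ with $\lambda([x])=\ell(x)$ for $x\in V^J$. Applying $\Av$ to a vector changes neither side, so
\begin{equation}\label{F:lam}
\lambda([x])=\ell(x)\quad\text{for all }x\in V^{J^-}.
\end{equation}
Taking $x=\s_yv$ gives (\textsf{W1}). Expanding the left side of \eqref{F:center} gives (\textsf{W2}).

For (\textsf{W3}), let $0\le d<m$, and put $\alpha=\alpha_i$ and $y=w_ia-\rho_k$. Then
$$\angb{y}{\alpha}=-d-1,\qquad y+d\alpha^\vee=a-\rho_k.$$
Choose $z\in\Z^k$ with $\angb{z}{\alpha}=0$ and $\angb{z}{\beta}>0$ for all positive roots $\beta\ne\alpha$. The difference of the two sides of the desired identity at $a+Nz$ has the form $\lambda(A_z^N\eta)$, with $\eta\in I(\chi)_U$ independent of $N$. The operator $A_z$ is invertible. By the Cayley-Hamilton theorem, this sequence therefore vanishes identically if it vanishes for large $N$. So we may assume that $y$ and $a-\rho_k$ pair nonnegatively with every positive root $\beta\ne\alpha$.

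Let $J'\subset J^-$ be the subgroup on which the $(i+1,i)$ entry is zero. By our assumption, $J'$ fixes $\s_yv$. Since $J^-=\wt{e}_{-\alpha}(\fp)J'$, the vector
$$x=\int_{\fp^{-d}}\s_y\,\wt{e}_{-\alpha}(c)\,v\,dc=\int_{\fp^{-d}}\wt{e}_{-\alpha}(\varpi^{d+1}c)\,\s_yv\,dc$$
is fixed by $J^-$. Split the first integral according to the valuation of $c$. By \eqref{F:Iw},
\begin{equation}\label{F:x}
x=\s_yv+\sum_{j=1}^dq^j\int_{O^\times}(u,\varpi)_n^{jQ(\alpha^\vee)}\,\wt{e}_\alpha(-\varpi^{j-d-1}u)\,\s_{y+j\alpha^\vee}v\,du.
\end{equation}
We evaluate both sides of \eqref{F:lam} on this vector.
\begin{enumerate}
\item[$\bullet$] In the Jacquet module, the factor $\wt{e}_\alpha(\cdot)$ disappears. The remaining character of $u$ is nontrivial, because $0<j<m$. Hence $[x]=[\s_yv]$, and $\lambda([x])=\delta_k^{1/2}(\s_y)f(w_ia)$.
\item[$\bullet$] Under $\ell$, the first term of \eqref{F:x} vanishes, because $y$ is not dominant. The factor $\wt{e}_\alpha(\cdot)$ becomes $\psi(-\varpi^{j-d-1}u)$. For $j<d$, its integral over each coset of $1+\fp$ is zero. So only $j=d$ can contribute.
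\end{enumerate}
If $d=0$, we obtain $f(a)=0$. If $d>0$, then $a-\rho_k$ is dominant, and (\textsf{W1}) gives
$$\delta_k^{1/2}(\s_y)f(w_ia)=q^d\,\g(d)\,\W(\s_{y+d\alpha^\vee})=q^d\,\g(d)\,\delta_k^{1/2}(\s_{y+d\alpha^\vee})f(a).$$
Since $\delta_k^{1/2}(\s_{d\alpha^\vee})=q^{-d}$, this is (\textsf{W3}).
\end{proof}

\subsection{Theta representation}
Take $k=R$. An unramified character $\chi$ is \emph{exceptional} if $\chi(\wt{h}_\alpha(\varpi^m))=q^{-1}$ for every simple root $\alpha$, that is, if $\chi_i/\chi_{i+1}=q^{-1}$ for all $i$. Put $\chi'={}^{w_0}\chi$, so that $\chi'_i=\chi_{R+1-i}$. Both $\chi$ and $\chi'$ are regular. The theta representation $\Theta(\wt{\GL}_R,\chi)$ is the image of $T_{w_0}:I(\chi)\to I(\chi')$. It contains $v_{\chi'}$ by (\textsf{P2}), so Proposition \ref{P:ext} applies to it.

\begin{prop}\label{P:theta}
Let $\theta:\Z^R\to\C$ be the function attached by Proposition \ref{P:ext} to a spherical Whittaker function of $\Theta(\wt{\GL}_R,\chi)$. Then
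\begin{equation}\label{F:per}
\theta(a+me_i)=\chi_{R+1-i}\,\theta(a)\qquad(1\le i\le R).
\end{equation}
Moreover, $\theta(a)=0$ if two coordinates of $a$ are congruent modulo $m$.
\end{prop}

\begin{proof}
The map $[x]\mapsto(T_wx)(1)$ is a nonzero $\wt{T}$-map $I(\chi')_U\to i({}^w\chi')$. Up to a scalar, it is therefore the projection onto the corresponding summand in \eqref{F:split}. If $w\ne1$, then $w(i)>w(i+1)$ for some $i$. As $\chi'_i/\chi'_{i+1}=q$, we get $T_wv_{\chi'}=0$ from (\textsf{P2}). Thus $[v_{\chi'}]$ lies in the summand $i(\chi')$, which gives \eqref{F:per}.

For the second assertion, \eqref{F:per} allows us to assume that $0\le a_i<m$ for all $i$. By (\textsf{W3}), permuting the coordinates then changes $\theta(a)$ only by a nonzero factor. Once two equal coordinates are adjacent, the value is zero.
\end{proof}

\subsection{The conjecture}
Let $\W$ be a spherical Whittaker function of a genuine representation of $\wt{\GL}_r$, and let $\W_\Theta$ be one of $\Theta(\wt{\GL}_R,\chi)$. For ${\rm Re}(s)\gg0$, put
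$$\ZZ(s,\W\times\overline{\W_\Theta})=\int_{U\backslash\GL_r}\W(\wt{g})\,\overline{\W_\Theta(\phi(\wt{g}))}\,|\det g|^{s-\frac{R-r}{2}}\,dg.$$
Here $\wt{g}$ is any lift of $g$, and the image of $K$ has measure one. Choose $\nu\in\C$ such that $\chi_i=q^{-(\frac{R+1}{2}+\nu-i)}$ for all $i$. For an unramified genuine character $\mu$ of $Z(\wt{T})\subset\wt{\GL}_r$, put
$$L(s,\mu\times\overline{\nu})=\prod_{i=1}^r\big(1-\mu_i\,q^{-s-\overline{\nu}}\big)^{-1}.$$
When $n\mid\p m$, this is the factor written $L(s,\mu_{n_\alpha}\times\overline{\nu_R})$ in \cite{Ga1}, with $\nu_R=\nu$.

\begin{conj}[{\cite[Conjecture 3.12]{Ga1}}]\label{C:BH}
Suppose that the fundamental pair satisfies $n\mid\p m$. If $\W$ is a spherical Whittaker function of a generic unramified quotient $\pi$ of $I(\mu)$, then
$$\ZZ(s,\W\times\overline{\W_\Theta})=L\Big(ms-\frac{R-1}{2},\,\mu\times\overline{\nu}\Big)\cdot\W(1)\cdot\overline{\W_\Theta(1)}.$$
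\end{conj}

Pulling back along $I(\mu)\to\pi$ shows that such a $\W$ is also a spherical Whittaker function of $I(\mu)$. So it is enough to treat $I(\mu)$ itself.

\section{The case of an arbitrary principal series} \label{S:main}

Let $\W$ be a spherical Whittaker function of $I(\mu)$. Let $f$ and $\theta$ be the functions attached to $\W$ and $\W_\Theta$ by Proposition \ref{P:ext}. Write $\rho=\rho_r$, and for $a\in\Z^r$ put
$$a^\sharp=(a_1,\dots,a_r,-1,\dots,r-R)\in\Z^R,\qquad h(a)=\overline{\theta(a^\sharp)}\cdot q^{-s|a-\rho|}.$$
Note that $(y+\rho)^\sharp=\phi(y)+\rho_R$. Set
$$X=\overline{\chi_R}\,q^{-ms}=q^{-(ms-\frac{R-1}{2}+\overline{\nu})}.$$
By (\textsf{W3}) and \eqref{F:per},
\begin{align}
h(w_ia)&=\overline{\g(d)}\,h(a)\quad\text{if }0<d=a_i-a_{i+1}<m,\label{F:h1}\\
h(a+me_1)&=X\,h(a).\label{F:h2}
\end{align}

Let $\Omega$ be the set of $a\in\Z_{\ge0}^r$ such that the coordinates of $a^\sharp$ are pairwise incongruent modulo $m$. Let $\Omega^+$ be the subset on which $a_1>\dots>a_r$. We have $\delta_R(\phi(t))=\delta_r(t)|\det t|^{R-r}$, so the Iwasawa decomposition gives
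$$\ZZ(s,\W\times\overline{\W_\Theta})=\sum_{y_1\ge\dots\ge y_r\ge0}(\delta_r^{-1/2}\W)(\s_y)\cdot\overline{(\delta_R^{-1/2}\W_\Theta)(\s_{\phi(y)})}\cdot q^{-s|y|}.$$
By (\textsf{W1}) and the vanishing in Proposition \ref{P:theta}, this equals $\sum_{a\in\Omega^+}h(a)f(a)$. Now define
$$\Pi=\big\{(a,b)\in\Omega\times\Omega:\ b-a\in\{0,m\}^r\big\},\qquad c(a,b)=(-X)^{|b-a|/m}\,h(a)f(b).$$
The functions $f$ and $\theta$ are matrix coefficients of finite-dimensional representations of lattices, so they grow at most exponentially. Hence the integral and the series $\sum_\Pi c(a,b)$ converge absolutely for ${\rm Re}(s)\gg0$. Applying (\textsf{W2}) to each $f(a)$, we obtain
\begin{equation}\label{F:start}
\prod_{i=1}^r(1-\mu_iX)\cdot\ZZ(s,\W\times\overline{\W_\Theta})=\sum_{(a,b)\in\Pi,\ a\in\Omega^+}c(a,b).
\end{equation}

The first lemma is the summation by parts.

\begin{lm}\label{L:sort}
The sum in \eqref{F:start} is unchanged if the condition $a\in\Omega^+$ is replaced by $b\in\Omega^+$.
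\end{lm}

\begin{proof}
Let $S_r$ act diagonally on $\Pi$. Each orbit contains exactly one pair with $a\in\Omega^+$ and exactly one with $b\in\Omega^+$. We show that $c$ takes the same value on both.

Start from the first pair, and sort $b$ by repeatedly applying some $w_i$ with $b_i<b_{i+1}$ to both $a$ and $b$. At no stage are there indices $j<l$ with $a_j<a_l$ and $b_j<b_l$. Indeed, this holds at the start, and each step changes the relative order of only two entries, after which their $b$-coordinates decrease.

Consequently, at each step $d=a_i-a_{i+1}$ is positive. Since $b_i<b_{i+1}$ and $b-a\in\{0,m\}^r$, we must have $b_{i+1}-b_i=m-d$ and $0<d<m$. By (\textsf{W3}) for $w_ib$, followed by \eqref{F:g} and \eqref{F:h1},
$$h(a)f(b)=h(a)\,\g(m-d)\,f(w_ib)=\overline{\g(d)}\,h(a)\,f(w_ib)=h(w_ia)f(w_ib).$$
As $|b-a|$ does not change, each step preserves $c$.
\end{proof}

The second lemma is the cancellation.

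\begin{lm}\label{L:cancel}
For $b\in\Omega^+$, we have
$$\sum_{a:\ (a,b)\in\Pi}c(a,b)=\begin{cases}h(b)f(b)&\text{if }b_1<m,\\0&\text{if }b_1\ge m.\end{cases}$$
\end{lm}

\begin{proof}
The vectors $a$ in the sum arise from $b$ by subtracting $m$ from any set of coordinates which are at least $m$. If $b_1<m$, only $a=b$ occurs. If $b_1\ge m$, they come in pairs $a$ and $a+me_1$ with $a_1=b_1-m$. By \eqref{F:h2}, we have $c(a+me_1,b)=-c(a,b)$.
\end{proof}

Putting the two lemmas together gives the main result.

\begin{thm}\label{T:main}
Let $(\wt{\GL}_r,\wt{\GL}_R)$ be a fundamental pair of $n$-fold coverings. Let $\mu$ be any unramified genuine character for $\wt{\GL}_r$, and $\chi$ any exceptional character for $\wt{\GL}_R$. Let $\W$ and $\W_\Theta$ be spherical Whittaker functions of $I(\mu)$ and of $\Theta(\wt{\GL}_R,\chi)$. Then, for ${\rm Re}(s)\gg0$,
$$\ZZ(s,\W\times\overline{\W_\Theta})=L\Big(ms-\frac{R-1}{2},\,\mu\times\overline{\nu}\Big)\cdot\W(1)\cdot\overline{\W_\Theta(1)}.$$
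In particular, Conjecture \ref{C:BH} holds.
\end{thm}

\begin{proof}
By \eqref{F:start} and Lemmas \ref{L:sort} and \ref{L:cancel},
\begin{equation}\label{F:end}
\prod_{i=1}^r(1-\mu_iX)\cdot\ZZ(s,\W\times\overline{\W_\Theta})=\sum_{b\in\Omega^+,\ b_1<m}h(b)f(b).
\end{equation}
The coordinates of such a $b$ lie in $[0,m-1]$ and avoid the residues of $-1,\dots,r-R$. As $R=m$, they lie in $[0,r-1]$, which forces $b=\rho$. Finally, $h(\rho)f(\rho)=\overline{\W_\Theta(1)}\,\W(1)$ by (\textsf{W1}), and $\prod_i(1-\mu_iX)$ is the inverse of the stated $L$-factor.
\end{proof}

Taking $\mu$ exceptional and $\pi=\Theta(\wt{\GL}_r,\mu)$ recovers \cite[Theorem 4.9]{Ga1}, for every Whittaker functional of $\pi$. Taking $r=2$ recovers \cite[Theorem 5.4]{Ga1}.

\section{Remarks on the hypotheses} \label{S:rmk}

\subsection{The divisibility condition}
In \cite{Ga1}, the condition $n\mid\p m$ serves to attach a character $\mu_{n_\alpha}$ of a linear torus to $\mu$. An identity without this condition is anticipated in \cite[Remark 3.13]{Ga1}. Theorem \ref{T:main} provides one, since the proof uses only the numbers $\mu_i$ and $\chi_i$. It applies, for example, to the Savin coverings with $(\p,\bq)=(-1,0)$ and $n=2R$, for which the condition fails.

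\subsection{The role of the equality $R=m$}
This equality was used only in the last step. Suppose merely that $r<R\le m$ and that the elements $\s_{me_i}$ are central in $\wt{T}$. Then \eqref{F:end} still holds, and it reads
$$\ZZ(s,\W\times\overline{\W_\Theta})=L\Big(ms-\frac{R-1}{2},\,\mu\times\overline{\nu}\Big)\sum_{m-R\ge y_1\ge\dots\ge y_r\ge0}h(y+\rho)f(y+\rho).$$
So the integral is the $L$-factor times a finite part of the original series, indexed by the partitions in an $r\times(m-R)$ rectangle. For $(r,R,m)=(1,2,3)$ there are two such partitions. They account for the two terms in the example of \cite[\S 6.2]{Ga1}, where the Bump-Hoffstein identity fails for a pair which is not fundamental.

\end{document}
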